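\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\epsilon}

\title{\large\bf JOINT MOMENTS OF CHARACTERISTIC POLYNOMIALS OF RANDOM UNITARY MATRICES: ALL EXPONENTS AND ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Hughes' conjecture on the joint moments of the characteristic polynomial of a random unitary matrix and its derivative for every pair of complex exponents for which the moments exist. More generally, for the real-valued version of the characteristic polynomial and any number of its derivatives, we show that the joint moments exist exactly when all exponents have real part greater than $-1$. On this whole domain they have a complete asymptotic expansion in even powers of $1/(N+s)$, where $N$ is the matrix size and $2s$ is the sum of the exponents. The leading coefficient is positive for real exponents.
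\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History of the problem}

Let $e^{\ii\theta_1},\dots,e^{\ii\theta_N}$ be the eigenvalues of a Haar distributed matrix in $\mathbb{U}(N)$, and put
\[
Z(\theta)=\prod_{j=1}^N\left(1-e^{\ii(\theta_j-\theta)}\right),\qquad V(\theta)=\prod_{j=1}^N2\sin\frac{\theta_j-\theta}{2}.
\]
Thus $Z(\theta)$ equals $e^{-\ii N\theta/2}V(\theta)$ times a constant of modulus one. Following Keating and Snaith \cite{KS}, these functions serve as models for the Riemann zeta function on the critical line and for Hardy's function. The joint moments
\[
\mathfrak{F}_N(s,h)=\E\left[|V(0)|^{2s-2h}|V'(0)|^{2h}\right]
\]
exist when $-\frac12<\Re h<\Re s+\frac12$. Hughes \cite{Hughes} conjectured that $N^{-s^2-2h}\mathfrak{F}_N(s,h)$ has a limit $\mathfrak{F}(s,h)$ as $N\to\infty$, and he made the analogous conjecture for $Z$.

Integer and half-integer exponents were treated in \cite{Hughes,CRS,Dehaye,Winn,Basor,Bailey}. Assiotis, Keating and Warren \cite{AKW} proved the conjecture for real $s>-\frac12$ and $0\le h<s+\frac12$, and expressed the limit through a random variable $\mathsf{X}(s)$ attached to the Hua-Pickrell measures. They left aside negative $h$, the range $-1<s\le-\frac12$, and complex $s$; see Remarks 1.3, 2.8 and 2.9 there. When $s$ is a non-negative integer, explicit formulae give access to complex $h$, including $\Re h<0$ \cite{ABGS,Forrester}. For real $s>-\frac12$, Bothner and Wei \cite{BW1} treated complex $h$ with $0\le\Re h<s+\frac12$ and represented the limit by a Painlev\'e transcendent. Extensions to circular Jacobi ensembles, again with real $s$ and $\Re h\ge0$, are in \cite{AGS,BW2}. For higher derivatives of $V$ and $Z$, Assiotis, Gunes, Keating and Wei \cite{AGKW} proved convergence for all positive real exponents. The case of even integer exponents is studied in \cite{Barhoumi,Snape}.

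For generic exponents these results concern the leading order only. We remove the restrictions on the exponents and obtain all lower order terms.

\subsection{The main result}

Fix $m\ge1$. For $\ba=(a_0,\dots,a_m)\in\mathbb{C}^{m+1}$ define
\[
\mathfrak{V}_N(\ba)=\E\Bigg[\prod_{j=0}^m|V^{(j)}(0)|^{a_j}\Bigg],\qquad
\mathfrak{Z}_N(\ba)=\E\Bigg[\prod_{j=0}^m|Z^{(j)}(0)|^{a_j}\Bigg],
\]
and
\[
s=\frac12\sum_{j=0}^ma_j,\qquad \Lambda=\Lambda(\ba)=s^2+\sum_{j=1}^mja_j,\qquad
\mathcal{A}_m=\{\ba:\Re a_j>-1\text{ for all }j\}.
\]

\begin{thm}\label{Main}
For $N\ge N_0(m)$, the integral $\mathfrak{V}_N(\ba)$ converges absolutely if and only if $\ba\in\mathcal{A}_m$. There are holomorphic functions $\mathfrak{v}_0,\mathfrak{v}_1,\dots$ on $\mathcal{A}_m$ such that, for every $K\ge1$,
\[
\mathfrak{V}_N(\ba)=(N+s)^{\Lambda}\left(\sum_{k=0}^{K-1}\frac{\mathfrak{v}_k(\ba)}{(N+s)^{2k}}+O\left(N^{-2K}\right)\right),\qquad N\to\infty,
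\]
uniformly on compact subsets of $\mathcal{A}_m$. Moreover, $\mathfrak{v}_0(\ba)>0$ for every real $\ba\in\mathcal{A}_m$.
\end{thm}

The choice $m=1$, $\ba=(2s-2h,2h)$ gives Hughes' conjecture in its full range.

\begin{cor}\label{HughesCor}
There is a holomorphic function $\mathfrak{F}$ on the domain $-\frac12<\Re h<\Re s+\frac12$, positive at real points, such that locally uniformly in this domain
\[
\frac{\mathfrak{F}_N(s,h)}{N^{s^2+2h}}=\mathfrak{F}(s,h)\left(1+\frac{s(s^2+2h)}{N}\right)+O\left(N^{-2}\right).
\]
\end{cor}

The exact formula $\mathfrak{F}_N(1,1)=\frac1{12}\left((N+1)^3-(N+1)\right)$ illustrates the theorem and shows that the error term in the corollary is in general sharp.

For $Z$ the domain of existence is larger. Put $\mathcal{B}_m=\mathcal{A}_m$ for $m\ge2$, and
\[
\mathcal{B}_1=\left\{(a_0,a_1):\Re a_0>-1,\ \Re(a_0+a_1)>-\tfrac52\right\}.
\]
In terms of $s$ and $h$, the domain $\mathcal{B}_1$ is given by $\Re s>-\frac54$ and $\Re h<\Re s+\frac12$.

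\begin{thm}\label{MainZ}
There are holomorphic functions $\mathfrak{z}_0,\mathfrak{z}_1,\dots$ on $\mathcal{B}_m$ such that, for every $K\ge1$,
\[
\mathfrak{Z}_N(\ba)=N^{\Lambda}\left(\sum_{k=0}^{K-1}\frac{\mathfrak{z}_k(\ba)}{N^{k}}+O\left(N^{-K}\right)\right)
\]
uniformly on compact subsets of $\mathcal{B}_m$, and $\mathfrak{z}_0$ is positive at real points. For $m=1$ and $N\ge N_0(1)$, the integral $\mathfrak{Z}_N(\ba)$ converges absolutely if and only if $\ba\in\mathcal{B}_1$.
\end{thm}

\begin{rmk}
For $m\ge2$ we have not determined the exact domain of existence of $\mathfrak{Z}_N$. Our proof uses Toeplitz determinants and does not cover the circular $\beta$-ensembles with $\beta\neq2$.
\end{rmk}

\subsection{On the leading order coefficient}\label{SecLeading}

For real $s>-\frac12$, let $\E_N^{(s)}$ denote expectation under Haar measure weighted by $|V(0)|^{2s}/\mathfrak{F}_N(s,0)$. By results of Borodin and Olshanski \cite{BO} and Qiu \cite{Qiu}, see \cite[Theorem 2.2]{AKW}, under these measures
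\begin{equation}\label{BOQ}
\mathsf{X}_N:=\frac1N\sum_{j=1}^N\cot\frac{\theta_j}{2}\overset{\textnormal{d}}{\longrightarrow}\mathsf{X}(s).
\end{equation}
Here $\mathsf{X}(s)$ is the principal value sum of the points of a determinantal process, see \cite[Definition 1.1]{AKW}. The following confirms the expectation expressed in \cite[Remark 1.3]{AKW}. We write $G$ for the Barnes $G$-function.

\begin{prop}\label{Leading}
Let $s>-\frac12$ be real and $-\frac12<\Re h<s+\frac12$. Then $\mathsf{X}(s)\ne0$ almost surely, and
\[
\mathfrak{F}(s,h)=\frac{G(s+1)^2}{G(2s+1)}\,2^{-2h}\,\E\left[|\mathsf{X}(s)|^{2h}\right].
\]
\end{prop}

By the identity theorem this formula determines $\mathfrak{F}$ on its whole domain, in particular for $-1<s\le-\frac12$, where $\mathsf{X}(s)$ is not defined. In the same way, $\mathfrak{v}_0$ and $\mathfrak{z}_0$ are the holomorphic continuations of the constants found in \cite{AGKW}.

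\subsection{The strategy of proof}

The approach of \cite{AKW,AGKW} turns $|V(0)|^{2s}$ into a probability measure, which requires $s$ to be real and greater than $-\frac12$. For complex $s$ there is a further obstacle: taking absolute values loses a factor $N^{(\Im s)^2}$.

Our main observation is that a complete expansion is easier to continue analytically than a limit. The existence of such an expansion means that certain linear combinations of the moments are smaller than any prescribed power of $N$. By the two-constants theorem, this property spreads from a small real box to every connected domain on which the moments are holomorphic and bounded by \emph{some} power of $N$. We therefore need only a crude polynomial bound on the whole domain, and an expansion for convenient real exponents. The same principle lets us insert a damping factor and remove it afterwards, so heavy tails need no separate treatment.

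The expansion for convenient exponents comes from a weighted characteristic function of the derivatives of $\log|V|$. This is a Toeplitz determinant with an essential singularity. We smooth the singularity, and thereby write the determinant, up to a negligible error, as a holomorphic function of $1/(N+s)$. We then control this function by Markov's inequality. That last step is taken from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.

Two further precedents should be mentioned. Najnudel and Wei \cite{NW} use Fourier transforms of weighted measures to study complex moments of a random Euler product off the critical line. Finite size corrections to correlation functions, including the role of the shift of $N$ and of even powers, are studied in \cite{FLT,FS}.

\section{Preliminaries and proof of the main result}

The letters $C,c$ denote positive constants which may change from line to line. They do not depend on $N$, nor on the parameters $M,L,t$ introduced below. A quantity is \emph{polynomially bounded} if it is $O(N^C)$, and \emph{negligible} if it is $O(N^{-A})$ for every $A$.

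\subsection{Preliminaries on Toeplitz determinants}

Let $\mathsf{P}$ be the orthogonal projection of $L^2(d\theta/2\pi)$ onto the span of $1,z,\dots,z^{N-1}$, where $z=e^{\ii\theta}$. Let $T_N(\sigma)=\mathsf{P}\sigma\mathsf{P}$ act on this span, and put $D_N(\sigma)=\det T_N(\sigma)$. Heine's identity states that $\E\prod_j\sigma(\theta_j)=D_N(\sigma)$. By \cite{KS}, locally uniformly in real $s>-\frac12$,
\begin{equation}\label{KSeq}
N^{-s^2}\mathfrak{F}_N(s,0)\longrightarrow\frac{G(s+1)^2}{G(2s+1)}.
\end{equation}
For $n\in\mathbb{N}$ we have $\|Z\|_\infty^{2n}\le(nN+1)\int|Z|^{2n}d\theta/2\pi$. Rotation invariance, (\ref{KSeq}) and Bernstein's inequality therefore give
\begin{equation}\label{Sup}
\E\|V^{(j)}\|_\infty^p+\E\|Z^{(j)}\|_\infty^p=O(N^C)\qquad\text{for all }j\ge0,\ p\ge0.
\end{equation}

For a smooth function $g$ of mean zero, let $g_+$ and $g_-$ be its positive and negative frequency parts, and put
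\[
\mathsf{E}(g)=\exp\sum_{n\ge1}n\hat g_n\hat g_{-n}.
\]
Let $\mathsf{S}_g$ be the operator with the smooth kernel
\[
\mathsf{S}_g(\theta,\theta')=\frac{e^{-g_+(\theta)-g_-(\theta')}-e^{\ii N(\theta-\theta')}e^{-g_-(\theta)-g_+(\theta')}}{1-e^{\ii(\theta-\theta')}}.
\]
For real $g$, the strong Szeg\H{o} theorem says that $D_N(e^g)$ increases to $\mathsf{E}(g)$; see \cite{Simon}. In particular,
\begin{equation}\label{Szego}
\E\prod_{j=1}^N|1-xe^{\ii\theta_j}|^{-p}\le(1-x)^{-p^2/4},\qquad 0\le x<1,\ p\in\mathbb{R}.
\end{equation}
The next lemma is classical (Baxter; Gohberg and Semencul), and we include the proof.

\begin{lem}\label{BS}
Suppose that $A_\pm=e^{-g_\pm}$ are polynomials of degree at most $N$ in $z^{\pm1}$. Then $D_N(e^g)=\mathsf{E}(g)$ and $\mathsf{S}_g=T_N(e^g)^{-1}\mathsf{P}$.
\end{lem}

\begin{proof}
Write $A_+=\prod_{i\le N}(1-x_iz)$ and $A_-=\prod_{i\le N}(1-y_i/z)$, with $|x_i|,|y_i|<1$. The Cauchy identity and the orthogonality of Schur functions give $D_N(e^g)=\prod_{i,j}(1-x_iy_j)^{-1}=\mathsf{E}(g)$.

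The numerator of $\mathsf{S}_g$ is a polynomial of degree at most $N$ in each of $e^{\ii\theta}$ and $e^{-\ii\theta'}$, and it is divisible by the denominator. Hence $\mathsf{S}_g=\mathsf{P}\mathsf{S}_g\mathsf{P}$. Also $\mathsf{S}_g=A_+\mathsf{P}_{\ge0}A_--A_-\mathsf{P}_{\ge N}A_+$, where $\mathsf{P}_{\ge n}$ projects onto the frequencies $\ge n$. So for $f=\mathsf{P}f$ we get $\mathsf{S}_g(e^gf)=A_+\mathsf{P}_{\ge0}(f/A_+)-A_-\mathsf{P}_{\ge N}(f/A_-)=f$.
\end{proof}

\begin{lem}\label{Stability}
Let $|\sigma|=w:=|2\sin(\theta/2)|^{2s}$, with $s\ge0$ bounded. If the $N\times N$ matrix $F$ has negligible norm, then $\det(T_N(\sigma)+F)-D_N(\sigma)$ is negligible.
\end{lem}

\begin{proof}
A unit vector $f=\mathsf{P}f$ satisfies $|f|^2\le N$, so it has mass at most $1/\pi$ on $|\theta|\le1/N$. Thus $T:=T_N(w)\ge cN^{-2s}$, and $F'=T^{-1/2}FT^{-1/2}$ has negligible norm. By the Cauchy-Schwarz inequality, $T^{-1/2}T_N(\sigma)T^{-1/2}$ is a contraction. Multilinearity of the determinant and Hadamard's inequality now bound the difference by $D_N(w)\left((1+\|F'\|)^N-1\right)$. We conclude by (\ref{KSeq}).
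\end{proof}

\subsection{Preliminaries on asymptotic expansions}

Let $X$ be a set, let $\vartheta\ge0$ be a bounded function on $X$, and put $\eps_N=1/(N+\vartheta)$.

\begin{defn}
A sequence $(R_N)_{N\ge N_0}$ of bounded functions on $X$ is \emph{expandable} if there are bounded functions $c_k$ such that $R_N=\sum_{k<K}c_k\eps_N^k+O(N^{-K})$ uniformly on $X$, for every $K$. The expansion is \emph{even} if $c_k=0$ for odd $k$.
\end{defn}

For $K\ge1$ and a large integer $M$, consider the nodes $\eps_{N_i}$ with $N_i=2M+\lfloor iM/K\rfloor$, $0\le i\le K$. Lagrange interpolation shows:
\begin{equation}\label{Lagrange}
\begin{gathered}
\text{if $\deg P\le K$ and $|P|\le\delta$ at the nodes,}\\
\text{then the $k$-th coefficient of $P$ is $O_K(\delta M^k)$.}
\end{gathered}
\end{equation}

\begin{lem}\label{Criterion}
Suppose that for every $A$ there is a $K$ with the following property. For all large $M$ and all $x\in X$ there is a polynomial $P_{M,x}$ of degree at most $K$ such that
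\[
|R_N(x)-P_{M,x}(\eps_N)|\le C_AM^{-A},\qquad M\le N\le4M.
\]
Then $(R_N)$ is expandable. If the polynomials are even, so is the expansion.
\end{lem}

\begin{proof}
Take $A\notin\mathbb{Z}$ and let $M$ run through the powers of $2$. By (\ref{Lagrange}), the $k$-th coefficients of $P_{2M,x}$ and $P_{M,x}$ differ by $O(M^{k-A})$, and for any fixed $M$ they are bounded on $X$. So for $k<A$ they converge to some $c_k(x)$, with error $O(M^{k-A})$, while for $k>A$ they are $O(M^{k-A})$. Hence $R_N=\sum_{k<A}c_k\eps_N^k+O(N^{-A})$. By uniqueness of such expansions, the $c_k$ do not depend on $A$.
\end{proof}

We use the two-constants theorem in the following form. Let $\Omega\subset\mathbb{C}^d$ be open and connected, let $B\subset\Omega$ be a product of $d$ non-degenerate line segments, and let $\mathcal{K}\subset\Omega$ be compact. Then there are $\omega\in(0,1]$ and a compact set $\mathcal{K}'\subset\Omega$ such that
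\begin{equation}\label{TwoConstants}
\sup_{\mathcal{K}}|f|\le\Big(\sup_B|f|\Big)^{\omega}\Big(\sup_{\mathcal{K}'}|f|\Big)^{1-\omega}\qquad\text{for all holomorphic }f\text{ on }\Omega.
\end{equation}
For $d=1$ see \cite[Chapter 4]{Ransford}. For general $d$, one applies the case $d=1$ in each variable in turn to pass from $B$ to a small polydisc, and then along chains of overlapping polydiscs.

\begin{prop}\label{Propagation}
Let $R_N(x,z)$, for $x\in X$ and $z\in\Omega$, be holomorphic in $z$, and let $\vartheta$ depend only on $x$. Suppose that $R_N$ is polynomially bounded on $X\times\mathcal{K}$ for every compact $\mathcal{K}\subset\Omega$, and expandable on $X\times B$. Then it is expandable on every such $X\times\mathcal{K}$, with coefficients holomorphic in $z$.
\end{prop}

\begin{proof}
Let $P_{M,x,z}$ be the polynomial of degree at most $K$ which takes the values $R_{N_i}(x,z)$ at the nodes. For $M\le N\le4M$, the function $f(z)=R_N(x,z)-P_{M,x,z}(\eps_N)$ is holomorphic. By (\ref{Lagrange}), it is $O_K(M^{-K-1})$ on $B$ and $O_K(M^C)$ on $\mathcal{K}'$, where $C$ does not depend on $K$. By (\ref{TwoConstants}), it is $O_K(M^{C-\omega(K+1)})$ on $\mathcal{K}$. Since $K$ is arbitrary, Lemma \ref{Criterion} applies. The coefficients are locally uniform limits of holomorphic functions.
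\end{proof}

\subsection{Existence of the moments and a polynomial bound}

\begin{prop}\label{Bound}
For $N\ge N_0(m)$, the integrals $\mathfrak{V}_N$ and $\mathfrak{Z}_N$ converge absolutely on $\mathcal{A}_m$ and $\mathcal{B}_m$ respectively. They are holomorphic there, and polynomially bounded on compact subsets.
\end{prop}

\begin{proof}
Since $x^a\le x^{a'}+x^{a''}$ for $x>0$ and $a'\le a\le a''$, it suffices to prove a polynomial bound for each fixed real $\ba$. We claim that it is enough to bound $\E F$ in the two cases below. In each case we also fix parameters $k,p,q$.
\begin{itemize}
\item[(a)] $F=\prod_{j=0}^m|W_j|^{-\alpha}$, where $0<\alpha<1$ and $W_j$ is $V^{(j)}(0)$ plus a deterministic real linear combination of the $V^{(l)}(0)$ with $l<j$. Put $k=m+1$, $p=\alpha k$ and $q=k^2-\alpha k(k+1)/2$.
\item[(b)] $F=|V(0)|^{a_0}(|V(0)|+|V'(0)|)^{a_1}$, where $-1<a_0\le0$, $a_1\le0$ and $a_0+a_1>-\frac52$. Put $k=4$, $p=-a_0-a_1$ and $q=16-4p$.
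\end{itemize}
Indeed, $|Z^{(j)}(0)|=\big|\sum_l\binom jl(-\ii N/2)^{j-l}V^{(l)}(0)\big|$, and the real part of this sum has the form $W_j$. So for $\ba\in\mathcal{A}_m$, H\"older's inequality and (\ref{Sup}) reduce both moments to (a). For $\ba\in\mathcal{B}_1\setminus\mathcal{A}_1$ we use $|Z'(0)|\ge\frac12(|V(0)|+|V'(0)|)$, and if $a_0>0$ we replace $(a_0,a_1)$ by $(0,a_0+a_1)$. This leads to (b) or to (\ref{Sup}). In both cases $p\le2k$ and $q>p^2/4$; in (a) this is because $q>k(k-1)/2\ge k^2/4$.

Take the eigenangles in $(-\pi,\pi)$, and label the $k$ of smallest modulus $\theta_1,\dots,\theta_k$. Put
\[
Q(\theta)=\prod_{j>k}2\sin\frac{\theta_j-\theta}2,\qquad \rho=\min_{j>k}\Big|\tan\frac{\theta_j}2\Big|.
\]
For $i\le k$ write $\tan(\theta_i/2)=\rho\xi_i$, with $|\xi_i|<1$, and put $\chi=\prod_{i\le k}\cos(\theta_i/2)\le1$. Weyl's integration formula gives
\[
\E F\le C\,\E_{N-k}\left[\|Q\|_\infty^{2k}\,I\right],\qquad I=\rho^{k^2}\int_{(-1,1)^k}F\,\chi^{2k}\Delta(\xi)^2\,d\xi.
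\]
Here $\Delta$ is the Vandermonde determinant, and under $\E_{N-k}$ the $\theta_j$ with $j>k$ are the eigenangles of a Haar matrix in $\mathbb{U}(N-k)$.

We change variables to the coefficients $e_0,\dots,e_{k-1}$ of $\prod_i(x-\xi_i)=x^k+\sum_{j<k}e_jx^j$. They range over a bounded set, and $\Delta^2d\xi$ becomes $k!\,|\Delta|\,de$. We have
\[
V(\theta)=\pm2^k\chi\,Q(\theta)\cos^k\frac\theta2\,\Big(\tan^k\frac\theta2+\sum_{j<k}\rho^{k-j}e_j\tan^j\frac\theta2\Big).
\]
Hence, for $j<k$,
\begin{equation}\label{Triangular}
V^{(j)}(0)=\pm2^{k-j}j!\,\chi\,Q(0)\,\rho^{k-j}\Big(e_j+\sum_{l<j}\gamma_{jl}e_l\Big),
\end{equation}
with real $\gamma_{jl}$ that do not depend on $\xi$. The same holds for $W_j$.

In case (a), we integrate over $e_{k-1},\dots,e_0$ in this order. Since $\int_{-C}^C|e+y|^{-\alpha}de$ is bounded in $y$, we get $I\le C|Q(0)|^{-p}\rho^q$.

In case (b), note that $|\gamma_{10}|=2\rho|Q'(0)/Q(0)|\le N$. Therefore
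\[
F\le CN^C\left(\chi|Q(0)|\min(\rho,1)^k\right)^{-p}|e_0|^{a_0}(|e_0|+|e_1|)^{a_1}.
\]
The discriminant $\Delta^2$ is a polynomial in $e$ which vanishes when $e_0=e_1=0$, so $|\Delta|\le C(|e_0|+|e_1|)^{1/2}$. The function $|e_0|^{a_0}(|e_0|+|e_1|)^{a_1+1/2}$ is locally integrable. Thus in both cases
\[
I\le CN^C|Q(0)|^{-p}\rho^{q}\quad(\rho\le1),\qquad I\le CN^C|Q(0)|^{-p}\rho^{k^2}\quad(\rho>1).
\]

If $\rho>1$ then $|Q(0)|\ge1$. By the identity of Heine and the inequality of Hadamard, the probability that all $N-k$ points lie in a given arc is at most its normalized length to the power $N-k$. So $\E_{N-k}[\rho^{2k^2}]\le C$ once $N-k>2k^2$. By the Cauchy-Schwarz inequality and (\ref{Sup}), the contribution of $\rho>1$ is polynomially bounded.

Now let $2^{-l-1}<\rho\le2^{-l}$ with $l\ge0$, and put $x=1-2^{-l}/N$. Then $|1-xe^{\ii\theta_j}|\le(1+2/N)|1-e^{\ii\theta_j}|$ for $j>k$, so
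\[
|Q(0)|\ge e^{-2}\prod_{j>k}|1-xe^{\ii\theta_j}|.
\]
Choose $r>1$ with $rp^2/4<q$. By H\"older's inequality, (\ref{Sup}) and (\ref{Szego}), this range of $\rho$ contributes at most $CN^C2^{-l(q-rp^2/4)}$. Summing over $l$ completes the proof.
\end{proof}

\begin{lem}\label{Divergence}
Let $N>m+1$ and let $\ba$ be real. If $\ba\notin\mathcal{A}_m$, then $\mathfrak{V}_N(\ba)=\infty$. If $m=1$ and $\ba\notin\mathcal{B}_1$, then $\mathfrak{Z}_N(\ba)=\infty$.
\end{lem}

\begin{proof}
Consider the $(N+1)$-dimensional space of real-valued functions $f=\sum_{n=0}^Nc_ne^{\ii(n-N/2)\theta}$. Those with $N$ distinct real zeros modulo $2\pi$ form an open cone. The zeros and $|c_0|$ are local coordinates on it, and $V$ lies on the hypersurface $|c_0|=1$. The functionals $f^{(l)}(0)$, $0\le l\le m$, are linearly independent.

Suppose that $a_j\le-1$. By Rolle's theorem, a translation and a small perturbation, the cone contains a point with $|c_0|=1$ at which $f^{(j)}(0)$ vanishes and the other $m$ functionals do not. By homogeneity, $f^{(j)}(0)$ has non-zero differential there along the hypersurface. The eigenvalue density is positive at this point, so the integral diverges. For $j=0$ the argument also applies to $\mathfrak{Z}_N$ with $m=1$.

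Finally, let $a_0+a_1\le-\frac52$. Keep $N-2$ eigenangles away from $0$. Parametrize the other two by the coefficients $e_0,e_1$ of the monic polynomial with roots $\tan(\theta_i/2)$, and restrict to $|e_1|\le-e_0\le\delta$ for a small $\delta$. In this region $|Z(0)|$ and $|Z'(0)|$ are comparable to $|e_0|$, and the density of $(e_0,e_1)$ is at least $c|e_0|^{1/2}$. Since $\int_0^\delta y^{a_0+a_1+3/2}dy=\infty$, the integral diverges.
\end{proof}

\subsection{Expansion of a weighted characteristic function}

Fix $s_0>0$. In this subsection $s\in[0,s_0]$, and either $\vartheta=0$ or $\vartheta=s$. We put
\[
\nu=N+\vartheta,\qquad \eps=\frac1\nu,\qquad \mathsf{p}_k=\eps^k\frac{d^k}{d\theta^k}\log|V(\theta)|\Big|_{\theta=0},\qquad \mathsf{p}=(\mathsf{p}_1,\dots,\mathsf{p}_m),
\]
and, for $t\in\mathbb{R}^m$,
\[
\Phi_N(s,t)=\E\left[|V(0)|^{2s}e^{\ii t\cdot\mathsf{p}}\right].
\]

\begin{prop}\label{Key}
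The sequence $\nu^{-s^2}\Phi_N(s,t)$ is expandable on $[0,s_0]\times\mathbb{R}^m$. If $\vartheta=s$, the expansion is even.
\end{prop}

We work in the variable $u=\nu\theta$, on a circle of length $2\pi\nu$. Let
\[
\lambda(u)=\log\Big|2\sin\frac{\eps u}2\Big|,\qquad \mathsf{D}=2s+\ii\sum_{k=1}^mt_k(-\partial_u)^k.
\]
Then $\Phi_N(s,t)=D_N(\sigma)$ with $\sigma=\exp(\mathsf{D}\lambda)$, where the derivatives are taken pointwise at $u\neq0$. We first dispose of large $t$.

\begin{lem}\label{Decay}
For each $\delta\in(0,1)$, the quantity $\Phi_N(s,t)$ is negligible, uniformly for $|t|\ge N^\delta$.
\end{lem}

\begin{proof}
Keep $\nu\in[N,2N]$ fixed and regard $s$ as an independent complex variable. Then $\Phi_N$ is holomorphic in $\Re s>-\frac12$, and by (\ref{KSeq}) it is polynomially bounded on compact sets. By (\ref{TwoConstants}) it suffices to treat $2s=\ii\tau$ with $\tau\in[-1,1]$. In this case $\sigma=e^{\ii f}$ with $f$ real, and $T=T_N(\sigma)$ is a contraction. Hence
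\[
|\Phi_N|^2\le\exp\left(-\operatorname{tr}(\mathsf{P}-T^*T)\right)=\exp\left(-\iint\big(1-\cos(f(u)-f(v))\big)\,\mathsf{k}(u-v)^2\,du\,dv\right),
\]
where $\mathsf{k}(u)=\eps\sin(N\eps u/2)/(2\pi\sin(\eps u/2))$. Since $\mathsf{k}\ge c$ on $[-1,1]$, a unit interval $J$ contributes at least $c\big(1-|\int_Je^{\ii f}|^2\big)$ to the double integral.

The function $x=\lambda'(u)$ satisfies $x'=-x^2-\eps^2/4$. So $\lambda^{(k)}$ is a polynomial in $x$ of degree $k$, with bounded coefficients and leading coefficient $\pm(k-1)!$. It follows that $f'$ is a polynomial in $x$ of degree at most $m+1$, with some coefficient of modulus at least $c|t|$.

Put $W=N^{\delta/(m+2)}$. On $[W,2W]$ we have $x\sim1/u$ and $x'\sim-1/u^2$. As a polynomial in $Wx$, the function $f'$ has a coefficient of modulus at least $c|t|W^{-m-1}\ge cW$. All norms on polynomials of bounded degree are equivalent, so $|f'|\ge cW$ on a subinterval of $[W,2W]$ of length $cW$. Moreover, $f''$ changes sign at most $m$ times there. By van der Corput's lemma, there are at least $cW$ disjoint unit intervals $J$ with $|\int_Je^{\ii f}|\le\frac12$. Thus $|\Phi_N|\le e^{-cW}$.
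\end{proof}

\begin{lem}\label{Formula}
For $L\ge2$ and $|t|\le L$ there is a function $\mathcal{F}=\mathcal{F}_{s,t,L}$, holomorphic near the disc $|\eps|\le1/L$ and independent of $N$, with the following properties. It is bounded by $e^{CL^2}$ on this disc, and it is even if $\vartheta=s$. For each fixed $\eta>0$, the difference
\[
\nu^{-s^2}\Phi_N(s,t)-\mathcal{F}(1/\nu)
\]
is negligible, uniformly for $N^\eta\le L\le N^{1/2}$.
\end{lem}

\begin{proof}
\emph{Step 1: smoothing the symbol.} Fix an even real function $\kappa$, compactly supported in $(-1,1)$, such that $\kappa(u)+\log|u|$ is smooth on $\mathbb{R}$ and $\int\kappa=0$. It is bounded below. Put
\[
\kappa_L(u)=\kappa(u/L),\qquad \mu=\lambda+\kappa_L,\qquad g=\mathsf{D}\mu.
\]
Then $\mu$ and $g$ are smooth functions of mean zero on the circle, and
\[
\sigma=e^g(1+\beta),\qquad \beta=\exp(-\mathsf{D}\kappa_L)-1.
\]
The function $\beta$ is supported in $[-L,L]$ and does not depend on $N$. It is bounded by $C$, because $|1+\beta|=e^{-2s\kappa_L}$. For $|u|\le L$ we have $\mu=\log\eps+\mu_\eps$, where
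\begin{equation}\label{mueps}
\mu_\eps(u)=\log\frac{\sin(\eps u/2)}{\eps u/2}+\log L+\big(\kappa+\log|\cdot|\big)(u/L).
\end{equation}
Thus $|\mu^{(k)}(u)|\le C_k(L+|u|)^{-k}$ for $k\ge1$ and $|u|\le\pi\nu$. We also have $\hat\lambda_n=-1/(2|n|)$, and the Fourier coefficients of $\kappa_L$ are $O(L\eps)$. Using this when $L\eps|n|\le1$, and integration by parts otherwise, we get
\[
|\hat\mu_n|\le C_A|n|^{-1}(1+L\eps|n|)^{-A}\qquad\text{for every }A.
\]
Since $|t|\le L$, the same bounds hold for $\hat g_n$. Consequently $|g_\pm|\le C\log N$ and $|\partial_u^kg_\pm|\le C_kL^{-k}$ for $k\ge1$. So the $n$-th Fourier coefficient of $e^{-g_\pm}$ is at most $C_kN^C(L\eps|n|)^{-k}$ for every $k$, with the exponent $C$ independent of $k$.

Let $A_\pm$ be the truncation of $e^{-g_\pm}$ to the frequencies $|n|\le N$. As $L\ge N^\eta$, the function $A_\pm e^{g_\pm}-1$ is negligible in every $C^r$ norm. Hence $A_\pm=e^{-\tilde g_\pm}$, where $\tilde g$ has mean zero and $\tilde g_\pm-g_\pm$ is negligible in every $C^r$ norm. It follows that $\mathsf{E}(\tilde g)/\mathsf{E}(g)-1$ is negligible. The kernel of $\mathcal{E}=\mathsf{S}_g-\mathsf{S}_{\tilde g}$ is also negligible in every $C^r$ norm, so $\mathcal{E}$ has negligible trace norm.

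\emph{Step 2: passing to a Fredholm determinant.} The function $\varphi=\sigma-e^g=e^g\beta$ is polynomially bounded. By Lemma \ref{BS} applied to $\tilde g$,
\begin{align*}
\det(1+\mathsf{S}_g\varphi)&=\det(1+\mathcal{E}\varphi)\,\det\left(1+\mathsf{S}_{\tilde g}\,\varphi(1+\mathcal{E}\varphi)^{-1}\right)\\
&=\frac{\det(1+\mathcal{E}\varphi)}{\mathsf{E}(\tilde g)}\,\det\left(T_N(e^{\tilde g})+\mathsf{P}\varphi(1+\mathcal{E}\varphi)^{-1}\mathsf{P}\right).
\end{align*}
The last matrix differs from $T_N(\sigma)$ by a matrix of negligible norm. Since $\Phi_N$ is polynomially bounded, Lemma \ref{Stability} shows that
\begin{equation}\label{Approx}
\Phi_N(s,t)-\mathsf{E}(g)\det(1+\mathsf{S}_g\varphi)\quad\text{is negligible.}
\end{equation}

\emph{Step 3: dependence of the determinant on $\eps$.} Let $Hf=-\ii(f_+-f_-)$ be the conjugate function, and put $\psi=\frac12(N\theta+Hg)$. A direct computation gives
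\[
e^{g(\theta)/2}\,\mathsf{S}_g(\theta,\theta')\,e^{g(\theta')/2}=e^{\ii(N-1)(\theta-\theta')/2}\,\frac{\sin(\psi(\theta)-\psi(\theta'))}{\sin((\theta-\theta')/2)}.
\]
In the variable $u$, the Fredholm series therefore reads
\begin{equation}\label{Series}
\det(1+\mathsf{S}_g\varphi)=\sum_{n\ge0}\frac1{n!}\int_{[-L,L]^n}\det\left[\mathsf{K}_\eps(u_i,u_j)\right]_{i,j=1}^n\prod_{i=1}^n\beta(u_i)\,du_i,
\end{equation}
where
\[
\mathsf{K}_\eps(u,v)=\frac{\eps\sin(\psi(u)-\psi(v))}{2\pi\sin(\eps(u-v)/2)}.
\]
We have $H\lambda(u)=\frac12(\eps u-\pi\operatorname{sgn}u)$. The cotangent formula for $H\kappa_L$ then gives $H\mu(u)=\eps u/2+\omega_\eps(u)$ near $[-L,L]$, where
\[
\omega_\eps(u)=\omega_*(u/L)+\frac1{2\pi}\int\kappa_L(v)\left(\eps\cot\frac{\eps(u-v)}2-\frac2{u-v}\right)dv
\]
and
\[
\omega_*(x)=-\frac\pi2\operatorname{sgn}x+\frac1\pi\,\mathrm{p.v.}\!\int\frac{\kappa(y)}{x-y}\,dy.
\]
The integral term in $\omega_\eps$ is a fixed holomorphic function of $((\eps L)^2,u/L)$ near the set $|\eps|\le1/L$, $|u|\le2L$. The fixed function $\omega_*$ is smooth near $[-1,1]$, because $H\mu$ is smooth. So $\omega_\eps$ extends to an even holomorphic function of $\eps$, and
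\[
|\partial_u^k\omega_\eps(u)|\le C_kL^{-k},\qquad |u|\le L,\ |\eps|\le1/L.
\]
Since $Hg=\mathsf{D}H\mu$ and $N\eps=1-\vartheta\eps$, we find that, up to an additive constant,
\begin{equation}\label{Phase}
\psi(u)=\big(1+(s-\vartheta)\eps\big)\frac u2+\frac12\mathsf{D}\omega_\eps(u).
\end{equation}
We use (\ref{Phase}) to define $\mathsf{K}_\eps$ for complex $\eps$. For $|u|\le L$ and $|\eps|\le1/L$, both $\Im\psi$ and $\psi'$ are bounded, so $|\mathsf{K}_\eps|\le C$. By Hadamard's inequality, the series (\ref{Series}) is holomorphic in $\eps$ and bounded by $e^{CL^2}$. It is even if $\vartheta=s$.

\emph{Step 4: dependence of $\mathsf{E}(g)$ on $\eps$.} Let $\mathsf{Q}=\mathsf{D}^{\mathsf{T}}\mathsf{D}$, where $\mathsf{D}^{\mathsf{T}}=2s+\ii\sum_kt_k\partial_u^k$. The constant term of $\mathsf{Q}$ is $4s^2$, and its coefficient of $\partial_u^k$ is $O(L^k)$. By Parseval's identity and integration by parts,
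\[
\log\mathsf{E}(g)=\frac1{4\pi}\int g\,(Hg)'\,du=\frac1{4\pi}\int(\lambda+\kappa_L)\,(H\mathsf{Q}\mu)'\,du.
\]
For smooth $f$ of mean zero we have $\int\lambda\,(Hf)'\,du=-\pi f(0)$, since $\hat\lambda_n=-1/(2|n|)$. On $[-L,L]$ we have $(H\mathsf{Q}\mu)'=2s^2\eps+\mathsf{Q}\omega_\eps'$, and the constant does not contribute because $\int\kappa=0$. With (\ref{mueps}) this yields
\[
\log\mathsf{E}(g)=s^2\log\nu+\mathcal{L}(\eps),\qquad \mathcal{L}(\eps)=-\frac14(\mathsf{Q}\mu_\eps)(0)+\frac1{4\pi}\int\kappa_L\,\mathsf{Q}\omega_\eps'\,du.
\]
The function $\mathcal{L}$ is even, holomorphic and $O(\log L)$ for $|\eps|\le1/L$. Let $\mathcal{F}$ be the product of $e^{\mathcal{L}}$ and the series (\ref{Series}). The lemma now follows from (\ref{Approx}).
\end{proof}

The bound $e^{CL^2}$ is too weak to be used directly. However, $\mathcal{F}$ is bounded at many points near $0$, and Markov's inequality takes advantage of this.

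\begin{proof}[Proof of Proposition \ref{Key}]
We verify the hypothesis of Lemma \ref{Criterion}. Let $M$ be large and put $L=M^{1/20}$. If $|t|>L$, then by Lemma \ref{Decay} the zero polynomial will do.

Let $|t|\le L$. Let $P$ be the Taylor polynomial of $\mathcal{F}_{s,t,L}$ at $0$ of degree $d=\lceil L^3\rceil$, and put $J=[0,M^{-1/2}]$. By Cauchy's estimates, $|\mathcal{F}-P|\le e^{CL^2}2^{-d}$ on $J$. Lemma \ref{Formula} applies, with this same $L$, to all $N\in[M^{1/2},4M]$. For such $N$ it gives
\begin{equation}\label{Grid}
\nu^{-s^2}\Phi_N(s,t)=P(\eps_N)+O(M^{-A})\qquad\text{for every }A.
\end{equation}
By (\ref{KSeq}), $|P|\le C$ at these points $\eps_N$. Every point of $J$ lies within $C/M$ of one of them.

Markov's inequality states that $\|f'\|_J\le2d^2|J|^{-1}\|f\|_J$ for polynomials $f$ of degree at most $d$. Here $2d^2|J|^{-1}\le CM^{4/5}$. Hence $\|P\|_J\le C+CM^{-1/5}\|P\|_J$, and so $\|P\|_J\le C$. Applying Markov's inequality $K+1$ times gives $\|P^{(K+1)}\|_J\le C_KM^{4(K+1)/5}$. Therefore the Taylor polynomial of $P$ at $0$ of degree $K$ approximates $P$ on $[0,1/M]$ to within $O_K(M^{-(K+1)/5})$. This polynomial is even if $\vartheta=s$. Together with (\ref{Grid}), this is what Lemma \ref{Criterion} requires.
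\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of the expansions in Theorems \ref{Main} and \ref{MainZ}]
We start with $\ba$ in the real box $B=[2m+2,2m+3]^{m+1}$. For $\mathfrak{V}_N$ we take $\vartheta=s$. Then $\eps^jV^{(j)}(0)/V(0)=Y_j(\mathsf{p})$, where $Y_j$ is the $j$-th complete Bell polynomial. For $\mathfrak{Z}_N$ we take $\vartheta=0$. Then $\eps^jZ^{(j)}(0)/Z(0)$ is given by the same polynomial with $\mathsf{p}_1$ replaced by $\mathsf{p}_1-\ii/2$, and in this case we let $Y_j$ denote the shifted polynomial. For $b\in\mathbb{C}$ and $y\in\mathbb{R}^m$ put
\[
F_{\ba,b}(y)=(1+|y|^2)^{-b}\prod_{j=1}^m|Y_j(y)|^{a_j},\qquad R_N(\ba,b)=\nu^{-s^2}\E\left[|V(0)|^{2s}F_{\ba,b}(\mathsf{p})\right].
\]
Thus $R_N(\ba,0)$ equals $\nu^{-\Lambda}\mathfrak{V}_N(\ba)$ or $\nu^{-\Lambda}\mathfrak{Z}_N(\ba)$ respectively.

Let $b\in[b_0,b_0+1]$, with $b_0$ large. Then $F_{\ba,b}$ is of class $C^{m+1}$, and its derivatives of order at most $m+1$ are bounded in $L^1(\mathbb{R}^m)$, uniformly in $\ba$ and $b$. So $F_{\ba,b}(y)=\int\hat F_{\ba,b}(t)e^{\ii t\cdot y}dt$ with $|\hat F_{\ba,b}(t)|\le C(1+|t|)^{-m-1}$, and
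\[
R_N(\ba,b)=\int_{\mathbb{R}^m}\hat F_{\ba,b}(t)\,\nu^{-s^2}\Phi_N(s,t)\,dt.
\]
By Proposition \ref{Key}, $R_N$ is expandable on $B\times[b_0,b_0+1]$. The expansion is even in the case of $\mathfrak{V}_N$.

We next remove the damping factor. Each $\mathsf{p}_k$ is a polynomial of degree at most $m$ in the ratios $\eps^jV^{(j)}(0)/V(0)$. Since $a_0\ge2m$, for $\Re b\ge-1$ we have
\[
|V(0)|^{2s}|F_{\ba,b}(\mathsf{p})|\le C\Big(\sum_{j=0}^m|V^{(j)}(0)|\Big)^{2s}.
\]
By (\ref{Sup}), $R_N$ is holomorphic and polynomially bounded in the half-plane $\Re b>-1$, uniformly in $\ba\in B$. Proposition \ref{Propagation}, applied in the variable $b$, shows that $R_N(\ba,0)$ is expandable on $B$. In the case of $\mathfrak{V}_N$ the odd coefficients vanish for $b\in[b_0,b_0+1]$, and hence also at $b=0$.

Finally, we continue in $\ba$. After re-expanding in powers of $1/N$, the sequences $N^{-\Lambda}\mathfrak{V}_N$ and $N^{-\Lambda}\mathfrak{Z}_N$ are expandable on $B$ with $\vartheta=0$. By Proposition \ref{Bound}, they are holomorphic and locally polynomially bounded on the convex domains $\mathcal{A}_m$ and $\mathcal{B}_m$. By Proposition \ref{Propagation}, they are expandable on every compact subset of these domains, with holomorphic coefficients. This is the claim for $\mathfrak{Z}_N$. For $\mathfrak{V}_N$, we multiply by $(1+s/N)^{-\Lambda}$ and re-expand in powers of $1/(N+s)$. The new coefficients are holomorphic on $\mathcal{A}_m$. The odd ones vanish on $B$, and therefore vanish identically.
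\end{proof}

\begin{proof}[Completion of the proof of Theorems \ref{Main} and \ref{MainZ}]
The statements on absolute convergence follow from Proposition \ref{Bound} and Lemma \ref{Divergence}. It remains to prove positivity. We treat $\mathfrak{v}_0$; the argument for $\mathfrak{z}_0$ is the same.

Clearly $\mathfrak{v}_0\ge0$ at real points. Suppose that $\mathfrak{v}_0(\ba)=0$ for some real $\ba\in\mathcal{A}_m$. Then $\mathfrak{V}_N(\ba)=O(N^{\Lambda(\ba)-1})$. The function $\mathfrak{v}_0$ is holomorphic and $\mathfrak{v}_0(0)=1$, so there are arbitrarily small real vectors $\mathbf{v}$ with $\mathfrak{v}_0(\ba+\mathbf{v})\ne0$. By the Cauchy-Schwarz inequality,
\[
\mathfrak{V}_N(\ba+\mathbf{v})^2\le\mathfrak{V}_N(\ba)\,\mathfrak{V}_N(\ba+2\mathbf{v}).
\]
Comparing powers of $N$ gives
\[
1\le\Lambda(\ba)+\Lambda(\ba+2\mathbf{v})-2\Lambda(\ba+\mathbf{v})=\frac12\Big(\sum_jv_j\Big)^2,
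\]
which is false for small $\mathbf{v}$.
\end{proof}

Corollary \ref{HughesCor} follows from the case $K=1$ of Theorem \ref{Main} by expanding $(1+s/N)^{\Lambda}$.

\section{Proof of results for the leading order coefficient}

\begin{proof}[Proof of Proposition \ref{Leading}]
Since $V'(0)/V(0)=-\frac N2\mathsf{X}_N$, we have, as in \cite[Proposition 2.7]{AKW},
\[
\E_N^{(s)}\left[|\mathsf{X}_N|^{2h}\right]=2^{2h}\,\frac{\mathfrak{F}_N(s,h)}{N^{2h}\,\mathfrak{F}_N(s,0)}.
\]
By Corollary \ref{HughesCor} and (\ref{KSeq}), the right hand side converges to $2^{2h}\mathfrak{F}(s,h)G(2s+1)/G(s+1)^2$. In particular, $\E_N^{(s)}[|\mathsf{X}_N|^{2r}]$ is bounded in $N$ for every real $r\in(-\frac12,s+\frac12)$.

Taking $r<0$ and using (\ref{BOQ}) with Fatou's lemma shows that $\mathsf{X}(s)\ne0$ almost surely. Hence $|\mathsf{X}_N|^{2h}$ converges in distribution to $|\mathsf{X}(s)|^{2h}$. Taking $r=(1+\eta)\Re h$ with small $\eta>0$ shows that this sequence is uniformly integrable. So the left hand side converges to $\E[|\mathsf{X}(s)|^{2h}]$.
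\end{proof}

\end{document}
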